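\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\KLM}{KLM}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
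\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bmu}{\boldsymbol\mu}

\title{A sharp uniform bound for the finite-image parameters\\
of middle convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Middle convolution places a representation of a free group in a
one-parameter family. Negami proved that, for a finite-image input having
a constituent on which two generators act nontrivially, only finitely
many members of this family have finite image. The bound obtained there
grows with the exponent of the input group. We prove that there are at
most ten such parameters, whatever the group, the dimension and the
number of generators. The bound is attained, and we determine all inputs
attaining it: they come from the two-dimensional representation of the
symmetric group $\mathfrak S_3$. We also remove the finiteness assumption
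on the input. For an arbitrary representation, the set of finite-image
parameters is either infinite, of an explicit elementary form, or has at
most eleven elements, and this bound is sharp as well. For finite input we
further bound the order of each parameter linearly in the exponent.
The bounds carry over to the Katz--Long--Moody construction and to
algebraic solutions of Fuchsian and KZ-type systems.
\end{abstract}

\noindent\textbf{Keywords.} Middle convolution; finite images; braid
groups; Long--Moody construction; discriminants; KZ-type equations;
algebraic solutions.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 20F36; Secondary 20C15, 11R18, 34M35.

\section{Introduction}

A regular-singular linear differential equation has only algebraic
solutions exactly when its monodromy group is finite \cite{Deligne}.
Deciding which members of a family of equations have this property is a
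problem going back to Schwarz \cite{Schwarz}, who solved it for the Gauss
equation. It was solved for the generalized hypergeometric equation by
Beukers--Heckman \cite{BH}, and was studied for the Pochhammer equation by
Haraoka \cite{Haraoka} and for specialized Gassner representations by
Ghate--Venkataramana \cite{GV}. The usual test for finiteness is that an
invariant Hermitian form be definite at every embedding of a number field.

All these families are related to middle convolution, introduced by Katz
\cite{Katz} and put in matrix form by Dettweiler--Reiter
\cite{DR2000,DR2003}. It assigns to a representation $\rho$ of the free
group $F_n$ and a parameter $\lambda$ a new representation
$\MC_\lambda(\rho)$ of $F_n$. The Katz--Long--Moody (KLM) construction of
Hiroe--Negami \cite{HN} extends it to representations of
$\Gamma=F_n\rtimes B_n$, where $B_n$ is the braid group, and is linked
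to Knizhnik--Zamolodchikov (KZ)-type equations in \cite{KLM}.

The closest earlier work is Negami's study \cite{N} of the set
\[
 \cF(\rho)=\{\lambda\in\C\setminus\{0,1\}:
 \MC_\lambda(\rho)\text{ has finite image}\}.
\]
The Main Theorem of that paper treats inputs $\rho$ with finite image. It
states that $\cF(\rho)$ is finite and effectively enumerable if two
generators act nontrivially on some irreducible constituent, and describes
$\cF(\rho)$ in the remaining cases. Finiteness comes from the inequality
\begin{equation}\label{eq:old}
 \varphi(q)\,2^{-\omega(q)}\le M\varphi(M)
\end{equation}
of \cite[Proposition 4.4]{N}. Here $q$ is the order of $\lambda$, $M$ is
the exponent of $\rho(F_n)$, and $\omega(q)$ counts the prime factors of
$q$. Thus the number of candidates grows with $M$.

This raises two questions:
\begin{enumerate}[label=(\arabic*)]
\item Is the size of $\cF(\rho)$, when finite, bounded independently of
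$\rho$? If so, what is the best bound, and which inputs attain it?
\item How large can the order of a parameter in $\cF(\rho)$ be?
\end{enumerate}
We answer the first question for all inputs, with no finiteness or
semisimplicity assumption. For the second we obtain a bound linear in
$M$, which is the correct order of growth.

\paragraph{Arcs, commutators, and discriminants.}
At each embedding, definiteness confines the finite-image parameters to an
arc of the unit circle. We bound the norm of a commutator of the input
generators by the cube of a quantity measuring the complementary arc.
Integrality prevents this commutator from being small at all embeddings
unless it vanishes, so the complementary arcs are long on average. Eleven
roots of unity in the remaining arcs would then have a discriminant of
norm less than one. When the commutators vanish, the problem reduces to
the finite subgroups of $\operatorname{PGL}_2(\C)$.

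The use of discriminants to limit algebraic integers in a small set is
due to Schur \cite{Schur} and Fekete \cite{Fekete}. Playing a norm
estimate for commutators against discreteness is familiar from the
Bieberbach--Frobenius proof of Jordan's theorem. From \cite{KLM,N} we take
the invariant form. From \cite{N} we also take the idea of conjugating
$\lambda$ over the cyclotomic field of the input, and the computation for
$\mathfrak S_3$, which turns out to be the extremal case. The new
ingredients are in Section~\ref{sec:two}.

\paragraph{Other finiteness problems.}
Belkale \cite{Belkale} proves finiteness results for rigid local systems
with prescribed local orders. Lam--Landesman--Litt \cite{LLL} use middle
convolutions of finite reflection groups to classify finite braid orbits
of rank-two local systems. Our problem is different: we count the finite
members of one convolution family, and assume nothing about rigidity,
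rank or local orders.

\subsection{Conventions}

\paragraph{Groups and representations.}
Let $n\ge2$ and $F_n=\langle x_1,\ldots,x_n\rangle$. Representations are
complex and finite-dimensional, and we put $g_j=\rho(x_j)$. As in
\cite{N}, the generator $x_j$ is \emph{active} if $g_j\ne1$. We call a
representation \emph{essential} if it is irreducible and has at least two
active generators, and \emph{finite} if its image is finite. The zero
representation is finite. We put $\MC_1(\rho)=\rho$ and
\[
 \cS(\rho)=\{\lambda\in\C^\times:\MC_\lambda(\rho)\text{ is finite}\},
 \qquad\text{so that}\qquad \cF(\rho)=\cS(\rho)\setminus\{1\}.
\]
For operators, $[A,B]=AB-BA$ and $\|A\|$ is the operator norm.

\paragraph{Arithmetic conventions.}
We write $\bmu_\infty$ for the group of roots of unity, $\bmu_r$ for the
group of $r$-th roots, and $\bmu_r^*$ for the set of primitive $r$-th
roots. A finite representation $U$ is always given a model over a number
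field $E\subset\C$, enlarged when necessary to contain the finitely many
parameters under discussion. For an embedding $\tau:E\hookrightarrow\C$,
the conjugate representation is $U^\tau$. Each $U^\tau$ is given an
invariant inner product, and objects attached to it carry the subscript
$\tau$.

\paragraph{The extremal family.}
For $i<j$, let $\rho_{ij}$ send $x_i,x_j$ to the matrices
\begin{equation}\label{eq:s3}
 \begin{pmatrix}-1&1\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}1&0\\1&-1\end{pmatrix},
\end{equation}
and the other generators to the identity. The matrices \eqref{eq:s3} are
two transpositions in the two-dimensional irreducible representation of
$\mathfrak S_3$. By \cite[Appendix A.3.1]{N}, recalled in
Example~\ref{ex:s3},
\begin{equation}\label{eq:S0}
 \cS(\rho_{ij})=\cS_0:=\{\lambda\in\bmu_\infty:
 \ord\lambda\in\{1,3,4,6,10\}\},\qquad |\cS_0|=11.
\end{equation}

\subsection{Main results}

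Our results concern the number of finite-image parameters, their orders,
and the consequences for braid groups and differential equations.

\subsubsection{The number of finite-image parameters}

\begin{maintheorem}[Sharp uniform bound]
Let $\rho:F_n\to\GL(V)$ be any representation. Exactly one of the
following holds.
\begin{enumerate}[label=(\roman*)]
\item $|\cF(\rho)|\le11$.
\item $\cF(\rho)=\nu\bmu_\infty\setminus\{1\}$ for some $\nu\in\C^\times$.
\item $\rho$ is trivial, and $\cF(\rho)=\C\setminus\{0,1\}$.
\end{enumerate}
Case \textup{(i)} holds whenever $\rho$ has an essential composition
factor, and the value $11$ occurs.

If $\rho$ is finite and \textup{(i)} holds, then
\[
 |\cF(\rho)|\le10.
\]
Equality holds if and only if there is $\mu\in\cS_0$ such that every
essential constituent of $\rho$ is isomorphic to $\MC_\mu(\rho_{ij})$ for
some $i<j$. In that case $\cF(\rho)=\mu^{-1}\cS_0\setminus\{1\}$.
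\end{maintheorem}

\subsubsection{The order of a finite-image parameter}

Let $\rho$ be finite with an essential constituent, let $M$ be the
exponent of its image, and put $m=\lcm(2,M)$. Theorem~\ref{thm:order}
shows that every $\lambda\in\cF(\rho)$ satisfies
\[
 \lambda^{2m}=1,\qquad \lambda^{3m}=1,\qquad\text{or}\qquad\lambda^{5m}=1,
\]
and none of the three alternatives can be omitted. This replaces
\eqref{eq:old} and gives $\ord\lambda\le10M$.

\subsubsection{Braid groups and algebraic solutions}

If the restriction to $F_n$ of a representation of $\Gamma$ has an
essential composition factor, then at most eleven parameters give a finite
KLM output. For finite input there are at most ten, and ten is attained
for every $n\ge2$. The same upper bounds hold for the parameters at which
the associated Fuchsian or KZ-type systems have only algebraic solutions.

\medskip\noindent
Section~\ref{sec:mc} recalls the construction and reduces the problem to
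two generators. Section~\ref{sec:two} proves the commutator estimates.
Section~\ref{sec:count} proves the Main Theorem, and
Section~\ref{sec:order} the order bound. Section~\ref{sec:klm} gives the
applications, and Section~\ref{sec:discussion} lists open questions.
The examples showing sharpness are in Appendix~\ref{sec:examples}.

\section{Middle convolution, invariant forms, and reduction to two generators}
\label{sec:mc}

\subsection{Construction and structural inputs}

\begin{definition}[Middle convolution \cite{DR2000,DR2003}]
Let $\rho:F_n\to\GL(V)$ and $\lambda\in\C\setminus\{0,1\}$. The
convolution $C_\lambda(\rho)$ acts on $V^{\oplus n}$. The generator $x_j$
changes only the $j$-th coordinate, which it replaces by
\[
 \lambda\sum_{k<j}(g_k-1)v_k+\lambda g_jv_j+\sum_{k>j}(g_k-1)v_k.
\]
Let $K=\bigoplus_j\ker(g_j-1)$, and let $L$ be the space of vectors fixed
by $C_\lambda(\rho)$. Then $\MC_\lambda(\rho)$ is the representation on
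$V^{\oplus n}/(K+L)$.
\end{definition}

We shall work modulo $K$. Put $W_j=(g_j-1)V$ and $W=\bigoplus_jW_j$, with
inclusions $\iota_j:W_j\to W$. The substitution $u_j=(g_j-1)v_j$
identifies $V^{\oplus n}/K$ with $W$. On $W$ the generator $x_j$ acts by
$A_j=1+\iota_j\epsilon_j$, where
\begin{equation}\label{eq:eps}
 \epsilon_j(u)=(\lambda g_j-1)u_j+
 (g_j-1)\Bigl(\lambda\sum_{k<j}u_k+\sum_{k>j}u_k\Bigr).
\end{equation}
By \cite[proof of Lemma 2.6(i), and Lemma 6.1]{N}, the image of $L$ in
$W$ is
\begin{equation}\label{eq:L}
 \bar L_\lambda=\bigcap_j\ker\epsilon_j
 =\bigl\{\bigl((g_j-1)g_{j+1}\cdots g_nz\bigr)_j:
 z\in V,\ \lambda g_1\cdots g_nz=z\bigr\}.
\end{equation}
Thus $\MC_\lambda(\rho)=W/\bar L_\lambda$. An inactive generator has
$W_j=0$. It remains inactive and does not affect the other generators.

\begin{lemma}[Known properties]\label{lem:known}
\begin{enumerate}[label=(\roman*)]
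\item If $U$ is essential and $\lambda,\mu\in\C^\times$, then $\MC_\mu(U)$
is essential and $\MC_\lambda\MC_\mu(U)\simeq\MC_{\lambda\mu}(U)$. Hence
$\cS(\MC_\mu U)=\mu^{-1}\cS(U)$.
\item If $U$ is finite and nontrivial, then $\cS(U)\subset\bmu_\infty$.
If moreover $\lambda\in\cS(U)\cap E$, then
$\tau(\lambda)\in\cS(U^\tau)$ for every embedding $\tau$ of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Irreducibility and the composition law are
\cite[Theorem 2.4(ii),(iii)]{DR2003}. The hypotheses there exclude
one-dimensional submodules and quotients with at most one active
generator, so they hold for essential $U$. If $\MC_\mu(U)$ had at most one
active generator, so would $\MC_{1/\mu}\MC_\mu(U)\simeq U$. This proves
(i). The first part of (ii) is \cite[Proposition 2.7]{N}. The second holds
because \eqref{eq:eps} is compatible with field embeddings.
\end{proof}

\begin{lemma}[Passing to smaller inputs]\label{lem:reduce}
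\begin{enumerate}[label=(\roman*)]
\item If $U$ is a subquotient of $\rho$, then $\cS(\rho)\subseteq\cS(U)$.
\item Let $U$ be finite and essential. There are $i<j$ and a subspace
$U'\subseteq U$ that is an essential representation of
$\langle x_i,x_j\rangle\simeq F_2$. For every such $U'$ we have
$\cS(U)\subseteq\cS(U')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusions are clear at $\lambda=1$, so let $\lambda\ne1$. Suppose
$V'\subseteq V$ is invariant under $g_j$ for all $j$ in a set $I$ of
indices. Regard $V'$ as a representation of the free group on these
generators, in their given order. Its space
$W'=\bigoplus_{j\in I}(g_j-1)V'\subseteq W$ is invariant under $A_j$ for
$j\in I$, and $W'\cap\bar L_\lambda\subseteq\bar L'_\lambda$ by
\eqref{eq:L}. So $\MC_\lambda(V')$ is a subquotient of the restriction of
$\MC_\lambda(V)$. A surjection $V\to V''$ induces a surjection $W\to W''$
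sending $\bar L_\lambda$ into $\bar L''_\lambda$. This proves (i) and the
inclusion in (ii).

For the existence of $U'$, note that $\ker(g_k-1)=W_k^\perp$. If the $W_k$
were pairwise orthogonal, each would be invariant under $F_n$, which is
impossible as two of them are nonzero. Hence $(g_i-1)(g_j-1)\ne0$ for some
$i<j$. This operator is nonzero on some irreducible
$\langle x_i,x_j\rangle$-submodule $U'$, which is then essential.
\end{proof}

\subsection{The invariant form}

Let $U$ be finite, and let $p_j$ be the orthogonal projection onto $W_j$.
On $W_j$ write $g_j=e^{2i\alpha_j}$, with $\alpha_j$ Hermitian and with
spectrum in $(0,\pi)$. For real $\theta$ define a Hermitian form on $W$ by
\begin{equation}\label{eq:form}
 \cH_\theta(u,u)=\sum_j u_j^*\,
 \frac{\sin(\alpha_j+\theta)}{\sin\alpha_j}\,u_j
 +2\operatorname{Re}\sum_{j<k}e^{-i\theta}u_j^*u_k.
\end{equation}
This is the canonical form of \cite{KLM} and \cite[Definition 2.3]{N} for
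$\lambda^{1/2}=e^{i\theta}$, in the coordinates $u_j=(g_j-1)v_j$. Indeed,
the diagonal block $\lambda^{-1/2}(g_j^{-1}-\lambda)(g_j-1)$ of that form
equals $4\sin\alpha_j\sin(\alpha_j+\theta)$ on $W_j$, while
$(g_j-1)^*(g_j-1)=4\sin^2\alpha_j$. By \cite[Lemma 2.6(i)]{N}, for
$\lambda=e^{2i\theta}\ne1$ the form $\cH_\theta$ is invariant under the
$A_j$ and has radical $\bar L_\lambda$.

\begin{lemma}[Semidefiniteness]\label{lem:psd}
Let $U$ be finite and essential, and let $\lambda\in\cS(U)$. There is a
real $\theta$ with $e^{2i\theta}=\lambda$ and $\cH_\theta\ge0$.
\end{lemma}
\begin{proof}
For $\lambda=1$ we have $\cH_0(u,u)=\|\sum_ju_j\|^2$. For $\lambda\ne1$,
the form induced on the finite irreducible representation
$W/\bar L_\lambda$ is definite by Schur's lemma. Since
$\cH_{\theta+\pi}=-\cH_\theta$, we can choose its sign.
\end{proof}

\section{Two generators: arcs of parameters and commutator estimates}
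\label{sec:two}

In this section $U$ is a finite essential representation of $F_2$, and
$a=g_1$, $b=g_2$. Put
\[
 D_j=(2\sin\alpha_j)^{1/2}\ \text{ on }W_j,\qquad
 Y=D_1p_1D_2:W_2\to W_1,
\]
so that $g_j-1=ie^{i\alpha_j}D_j^2p_j$. We have $Y\ne0$, because $W_1$ and
$W_2$ are not orthogonal. In the coordinates $D_j^{-1}u_j$, the form
\eqref{eq:form} has matrix
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}2\sin(\alpha_1+\theta)&e^{-i\theta}Y\\
 e^{i\theta}Y^*&2\sin(\alpha_2+\theta)\end{pmatrix}.
\end{equation}

\subsection{The estimate at one embedding}

\begin{lemma}[Commutator estimate]\label{lem:arc}
Let $S\subseteq\cS(U)$ be a finite set with $|S|\ge2$. There is
$h\in(0,\pi/2)$ such that, with $\omega=2\sin h$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $S$ lies in a closed arc of the unit circle of length $2\pi-4h$.
\item $\|Y\|\le\omega$. The inequality is strict if $1\notin S$ and
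$\bar L_\lambda=0$ for all $\lambda\in S$.
\item Both $[a,Ye^{i\alpha_2}Y^*]$ on $W_1$ and $[b,Y^*e^{i\alpha_1}Y]$ on
$W_2$ have norm at most $\dfrac{2}{3\sqrt3}\,\omega^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1: the arc.}
For each $\lambda\in S$ choose $\theta$ as in Lemma~\ref{lem:psd}. The
diagonal blocks of \eqref{eq:matrix} give $\sin(\alpha+\theta)\ge0$ for
every eigenvalue $\alpha$ of $\alpha_1$ or $\alpha_2$. Fix one such
eigenvalue $\alpha_0$, and change $\theta$ modulo $2\pi$ so that
$\alpha_0+\theta\in[0,\pi]$. Since $|\alpha-\alpha_0|<\pi$, it follows
that $\alpha+\theta\in[0,\pi]$ for every $\alpha$.

Let $\theta_-<\theta_+$ be the least and greatest of the chosen angles,
and put
\[
 2h=\pi-(\theta_+-\theta_-),\qquad
 \phi_j=\alpha_j+\tfrac12(\theta_++\theta_--\pi).
\]
Then $0\le h<\pi/2$, and (i) holds. Also $\alpha_j+\theta_-=h+\phi_j$ and
$\alpha_j+\theta_+=\pi-h+\phi_j$, so the spectrum of $\phi_j$ lies in
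$[-h,h]$. Conjugating \eqref{eq:matrix} by block-scalar unitary matrices,
we obtain
\begin{equation}\label{eq:pm}
 \begin{pmatrix}2\sin(h\pm\phi_1)&\zeta Y\\
 \bar\zeta Y^*&2\sin(h\pm\phi_2)\end{pmatrix}\ge0
 \qquad(|\zeta|=1),
\end{equation}
with the same choice of sign in both diagonal blocks. The average of the
two matrices with $\zeta=1$ has diagonal blocks
$\omega\cos\phi_j\le\omega$. Hence $\|Y\|\le\omega$, and in particular
$h>0$. Under the additional hypothesis of (ii), both matrices are positive
definite, and so $\|Y\|<\omega$.

\smallskip\noindent\textit{Step 2: a factorization.}
Since \eqref{eq:pm} is symmetric in the two generators, it suffices to
bound the first commutator in (iii). Up to a scalar of modulus one, it is
\[
 Z=[e^{2i\phi_1},Ye^{i\phi_2}Y^*].
\]
Put $c_j=\cos\phi_j>0$, $\Theta_j=\tan\phi_j/\tan h$ and
$\widetilde Y=\omega^{-1}c_1^{-1/2}Yc_2^{-1/2}$. We have
$2\sin(h\pm\phi_j)=\omega c_j(1\pm\Theta_j)$. Thus \eqref{eq:pm} with
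$\zeta=\pm1$ says that the Hermitian matrix
$\bigl(\begin{smallmatrix}\Theta_1&\widetilde Y\\
\widetilde Y^*&\Theta_2\end{smallmatrix}\bigr)$ has norm at most one.
The upper left block of its square gives
$\widetilde Y\widetilde Y^*\le1-\Theta_1^2$. Hence
$\widetilde Y=(1-\Theta_1^2)^{1/2}Q$ with $\|Q\|\le1$, that is,
\[
 Y=\Omega^{1/2}Qc_2^{1/2},\qquad
 \Omega=\omega^2c_1(1-\Theta_1^2)
 =\frac{4(\sin^2h-\sin^2\phi_1)}{\cos\phi_1}\ge0.
\]
Since $c_2e^{i\phi_2}=\frac12(1+e^{2i\phi_2})$, we get
\[
 Ye^{i\phi_2}Y^*=\tfrac12\,\Omega^{1/2}(1+X)\Omega^{1/2},\qquad
 X=Qe^{2i\phi_2}Q^*-(1-QQ^*).
\]
Here $X=J\diag(e^{2i\phi_2},-1)J^*$, where $J=(Q\ \ (1-QQ^*)^{1/2})$
satisfies $JJ^*=1$. Therefore $\|X\|\le1$.

\smallskip\noindent\textit{Step 3: reduction to a scalar inequality.}
Put
\[
 x_0=\tfrac13\sin^2h,\qquad \gamma=1-2x_0,\qquad
 \kappa=2\sqrt{x_0(1-x_0)},\qquad N=e^{2i\phi_1}-\gamma.
\]
Then $\gamma^2+\kappa^2=1$, the operator $N$ is normal and commutes with
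$\Omega$, and $Z=\frac12\Omega^{1/2}[N,X]\Omega^{1/2}$. For unit vectors
$v,w\in W_1$,
\begin{align*}
 |w^*Zv|&\le\tfrac12\bigl(\|N\Omega^{1/2}w\|\,\|\Omega^{1/2}v\|
 +\|\Omega^{1/2}w\|\,\|N\Omega^{1/2}v\|\bigr)\\
 &\le\frac1{4\kappa}\sum_{y=v,w}
 \bigl(\|N\Omega^{1/2}y\|^2+\kappa^2\|\Omega^{1/2}y\|^2\bigr)
 \le\frac1{2\kappa}\bigl\|\Omega(N^*N+\kappa^2)\bigr\|.
\end{align*}
The last operator is a function of $\phi_1$. For an eigenvalue $\phi$ of
$\phi_1$, write $x=\sin^2\phi=ux_0$ with $0\le u\le3$, and put
$r=\sqrt{(1-x)/(1-x_0)}$. The corresponding eigenvalue of $N^*N+\kappa^2$
is $2-2\gamma\cos2\phi=4x_0\bigl((1-x)+u(1-x_0)\bigr)$, and that of
$\Omega$ is $4x_0(3-u)/\sqrt{1-x}$. Hence the eigenvalue of
$\Omega(N^*N+\kappa^2)/2\kappa$ is
\[
 4x_0^{3/2}\,(3-u)\Bigl(r+\frac ur\Bigr).
\]
As $16x_0^{3/2}=2\omega^3/(3\sqrt3)$, it remains to prove that
$(3-u)(r+u/r)\le4$.

\smallskip\noindent\textit{Step 4: the scalar inequality.}
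We may assume $u<3$. We have $r^2=1+(1-u)x_0/(1-x_0)$ and $0<x_0<1/3$, so
$r$ lies between $1$ and $s=\sqrt{(3-u)/2}$. The function $r+u/r$ is convex
for $r>0$, so it suffices to check these two values. At $r=1$ we get
$(3-u)(1+u)=4-(u-1)^2$. At $r=s$ we get
$2s(3-s^2)=4-2(s-1)^2(s+2)$. Both are at most $4$.
\end{proof}

\subsection{Integrality at all embeddings}

We let $\Z[F_2]$ act on $U$, and for $d\in\Z[F_2]$ we put
$Z(d)=D_1p_1\,d\,D_1$, an operator on $W_1$. From the formula for $b-1$,
\begin{equation}\label{eq:Z}
 Z(x_2-1)=iYe^{i\alpha_2}Y^*,\qquad
 Z(x_1x_2-x_2x_1)=i[a,Ye^{i\alpha_2}Y^*].
\end{equation}
The operator $Ye^{i\alpha_2}Y^*$ has nonzero trace, since the imaginary
part of the trace is $\operatorname{tr}(Y\sin\alpha_2\,Y^*)>0$.

The operators $D_j$ do not commute with field embeddings. Nevertheless,
the operators $Z(d)$ satisfy the same norm inequality as algebraic
integers.

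\begin{lemma}[Norm inequality]\label{lem:norm}
If $Z(d)\ne0$, then $\prod_\tau\|Z_\tau(d)\|\ge1$, where $\tau$ runs over
the embeddings of $E$.
\end{lemma}
\begin{proof}
Let $d^*\in\Z[F_2]$ be obtained from $d$ by inverting each group element.
It acts as the adjoint of $d$. Put $t=(x_1-1)d^*(x_1-1)d$. This element
maps $U$ into $W_1$, and on $W_1$
\begin{equation}\label{eq:t}
 D_1^{-1}tD_1=-RZ^*RZ,\qquad R=e^{i\alpha_1},\quad Z=Z(d).
\end{equation}
We claim that $T=RZ^*RZ$ is not nilpotent. The unitary operator $R$ has
positive definite imaginary part. So $v^*Rv\ne0$ and $v^*R^{-1}v\ne0$ for
all $v\ne0$. If $Tv=0$, then $(Zv)^*R(Zv)=0$, so $Zv=0$. Thus
$\ker T=\ker Z$. If $y=Tv$ lies in this kernel, then
$y^*R^{-1}y=(Zy)^*RZv=0$, so $y=0$. Hence
$\ker T^2=\ker T=\ker Z\ne W_1$, which proves the claim.

Consequently $t$ has a nonzero eigenvalue $\xi$ on $U$. It is an algebraic
integer, because $t$ acts through the integral group ring of a finite
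group. If $\tau'$ is an embedding of $E(\xi)$ extending $\tau$, then
$\tau'(\xi)$ is a nonzero eigenvalue of $t$ on $U^\tau$. Applying
\eqref{eq:t} to $U^\tau$ gives $|\tau'(\xi)|\le\|Z_\tau(d)\|^2$. Every
$\tau$ has the same number of extensions, and the norm of $\xi$ has
absolute value at least one. The lemma follows.
\end{proof}

\subsection{Vanishing of the commutators}

\begin{definition}[Reflection pair]
We call $U$ a \emph{reflection pair} if $\dim W_1=\dim W_2=1$.
\end{definition}

\begin{lemma}\label{lem:vanish}
If $(a-1)[a,b](a-1)=0$ and $(b-1)[a,b](b-1)=0$, then $U$ is a reflection
pair.
\end{lemma}
\begin{proof}
By hypothesis, $C_1=(a-1)(b-1)|_{W_1}$ commutes with $a$, and
$C_2=(b-1)(a-1)|_{W_2}$ commutes with $b$. We have
\begin{equation}\label{eq:C}
 D_1^{-1}C_1D_1=-e^{i\alpha_1}\cdot Ye^{i\alpha_2}Y^*.
\end{equation}
The two factors on the right therefore commute. The first is invertible
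and the second has nonzero trace, so $C_1$ has an eigenvalue $\xi\ne0$.

Put $E_j=\ker(C_j-\xi)$. Then $aE_1=E_1$, $bE_2=E_2$,
$(b-1)E_1\subseteq E_2$ and $(a-1)E_2\subseteq E_1$. So $E_1+E_2$ is
invariant and equals $U$. Applying $a-1$ and $b-1$ gives $W_j=E_j$. In
particular, $a-1$ is injective on $W_2$, and
$(a-1)(b-1)(a-1)=\xi(a-1)$. Taking adjoints and multiplying by $a$ on both
sides gives
\[
 (a-1)(b^{-1}-1)(a-1)=-\bar\xi\,a(a-1).
\]
Choose $w\in W_1\setminus\{0\}$ with $aw=\eta w$, and put $w'=(b-1)w$.
Then
\[
 (a-1)w'=\xi w,\qquad
 (a-1)b^{-1}w'=-(a-1)(b^{-1}-1)w=\bar\xi\eta w.
\]
By injectivity, $b^{-1}w'=(\bar\xi\eta/\xi)w'$. Hence $w$ and $w'$ span an
invariant subspace, which must be $U$. It follows that $W_1=\C w$ and
$W_2=\C w'$.
\end{proof}

\begin{proposition}[The complementary arcs are long]\label{prop:long}
Suppose that $U$ is not a reflection pair. Let $S\subseteq\cS(U)\cap E$ be
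finite with $|S|\ge2$, and let $h_\tau$ be given by Lemma~\ref{lem:arc}
for $U^\tau$ and $\tau(S)$. Then the geometric mean of the numbers
$\sin^2h_\tau$ is at least $\frac14(27/4)^{1/3}>0.472$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:vanish}, one of the two products in that lemma is
nonzero. Suppose it is the first, so that $Z(x_1x_2-x_2x_1)\ne0$. By
Lemma~\ref{lem:norm}, \eqref{eq:Z} and Lemma~\ref{lem:arc}(iii),
\[
 \prod_\tau\frac2{3\sqrt3}(2\sin h_\tau)^3\ge1,
\]
which is the assertion. If it is the second, apply Lemma~\ref{lem:norm}
with the generators exchanged, and use the second commutator in
Lemma~\ref{lem:arc}(iii).
\end{proof}

\section{Finite-image parameters: the uniform bound and its extremal inputs}
\label{sec:count}

\subsection{Discriminants on an arc}

We use the following theorem of Stieltjes and Schur \cite{Schur}; see also
\cite[Sections 6.7 and 6.71]{Szego}. For $y_1,\ldots,y_k\in[-1,1]$,
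\begin{equation}\label{eq:schur}
 \prod_{i\ne j}|y_i-y_j|\le M_k:=
 \frac{\prod_{j=1}^kj^j\ \prod_{j=1}^{k-2}j^j}
      {\prod_{j=2}^{k-1}(2j-1)^{2j-1}}.
\end{equation}
Products over $i\ne j$ are taken over ordered pairs.

\begin{lemma}\label{lem:fekete}
Let $0<h<\pi/2$. If $z_1,\ldots,z_k$ lie in a closed arc of the unit
circle of length $2\pi-4h$, then
\[
 \prod_{i\ne j}|z_i-z_j|\le(2\cos h)^{k(k-1)}M_k.
\]
\end{lemma}
\begin{proof}
We may assume that $z_j=e^{4it_j}$ with $t_1<\cdots<t_k$ and
$|t_j|\le\pi/4-h/2$. The logarithm of the product is
$2\sum_{i<j}\log\bigl(2\sin2(t_j-t_i)\bigr)$. This function is concave and
is unchanged by $t_j\mapsto-t_{k+1-j}$. Averaging the two configurations,
we may therefore assume $t_j=-t_{k+1-j}$.

Put $y_j=\sin2t_j\in[-\cos h,\cos h]$. Then
\[
 |z_i-z_j|=2|y_i-y_j|\,\frac{\cos(t_i-t_j)}{\cos(t_i+t_j)}.
\]
By the symmetry of the configuration, the product of the last quotients
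over all pairs $(i,j)$, including $i=j$, is $1$. Their product over
$i\ne j$ is therefore $\prod_j\cos2t_j\le1$. Now apply \eqref{eq:schur} to
the numbers $y_j/\cos h$.
\end{proof}

\begin{proposition}\label{prop:ten}
Let $U$ be a finite essential representation of $F_2$ that is not a
reflection pair. Then $|\cS(U)|\le10$.
\end{proposition}
\begin{proof}
Suppose that $S=\{\lambda_1,\ldots,\lambda_{11}\}\subseteq\cS(U)$. By
Proposition~\ref{prop:long} and the inequality between arithmetic and
geometric means, the arithmetic mean of the $\sin^2h_\tau$ exceeds
$0.472$. So the arithmetic mean of the $\cos^2h_\tau$ is less than
$0.528$, and hence so is their geometric mean.

The $\lambda_j$ are distinct roots of unity, so
$\prod_{i\ne j}(\lambda_i-\lambda_j)$ is a nonzero algebraic integer.
Taking its norm, and using Lemma~\ref{lem:fekete} at each embedding, gives
\[
 1\le 2^{110}M_{11}\,(0.528)^{55}.
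\]
However,
\[
 \log\bigl(2^{110}M_{11}\bigr)
 =\log\frac{2^{200}\,3^{18}\,7^7}{13^{13}\,17^{17}\,19^{19}}<34.6,
 \qquad 55\log0.528<-35.1.
\]
This is a contradiction.
\end{proof}

\subsection{Reflection pairs}

Let $U$ be a finite essential reflection pair, and let $\eta_j\ne1$ be the
eigenvalue of $g_j$ on $W_j$. By \eqref{eq:C}, the operator $(a-1)(b-1)$
acts on $W_1$ by the nonzero algebraic integer
\begin{equation}\label{eq:xi}
 \xi=-e^{i(\alpha_1+\alpha_2)}|Y|^2.
\end{equation}
Take $w\in W_1\setminus\{0\}$ and $w'=(b-1)w$. In the basis
$\iota_1w,\iota_2w'$ of $W$, formula \eqref{eq:eps} gives
\begin{equation}\label{eq:A}
 A_1=\begin{pmatrix}\lambda\eta_1&\xi\\0&1\end{pmatrix},\qquad
 A_2=\begin{pmatrix}1&0\\\lambda&\lambda\eta_2\end{pmatrix}.
\end{equation}
Put $\Delta(\lambda)=(\lambda\eta_1-1)(\lambda\eta_2-1)-\lambda\xi$. If
$\Delta(\lambda)\ne0$, then $\MC_\lambda(U)$ is given by \eqref{eq:A}. For
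$\lambda\ne1$, this is because $\bar L_\lambda=0$. For $\lambda=1$, it is
because $w,w'$ then form a basis of $U$: otherwise $U$ is a line and
$\xi=(\eta_1-1)(\eta_2-1)$.

\begin{proposition}\label{prop:reflection}
Let $U$ be a finite essential reflection pair. Then either $|\cS(U)|\le7$,
or $U\simeq\MC_\mu(\rho_{12})$ for some $\mu$.
\end{proposition}
\begin{proof}
The polynomial $\Delta$ has at most two roots. We count the
$\lambda\in\cS(U)$ with $\Delta(\lambda)\ne0$. For such $\lambda$, the
matrices \eqref{eq:A} generate a finite irreducible group. They are not
unipotent, and the image of $A_j$ in $\operatorname{PGL}_2(\C)$ has order
$\ord(\lambda\eta_j)>1$. By the classification of the finite subgroups of
$\operatorname{PGL}_2(\C)$ \cite{Klein}, the projective image is dihedral
(possibly of order four), tetrahedral, octahedral or icosahedral. In the
dihedral case, one of the two generators is an involution. Hence
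\begin{equation}\label{eq:klein}
 \lambda\eta_1=-1,\quad\text{or}\quad\lambda\eta_2=-1,\quad\text{or}\quad
 \lambda\eta_1,\lambda\eta_2\in\Sigma,
\end{equation}
where $\Sigma$ consists of the nine roots of unity of order $2$, $3$, $4$
or $5$.

Suppose $\eta_1\ne\eta_2$. The elements of $\Sigma$ are $e^{2\pi ik/60}$
with
\[
 k\in\{12,15,20,24,30,36,40,45,48\}.
\]
Each nonzero residue modulo $60$ is a difference of two of these numbers
in at most three ways; the value three is attained by $\pm12$ and $\pm24$.
So \eqref{eq:klein} leaves at most $2+3$ parameters, and $|\cS(U)|\le7$.

Suppose $\eta_1=\eta_2=\eta$. Then \eqref{eq:klein} says that
$\lambda\eta\in\Sigma$. By \eqref{eq:xi}, the algebraic integer
$y=-\xi/\eta$ satisfies $\tau(y)=|Y_\tau|^2>0$ for all $\tau$. The
determinant of \eqref{eq:matrix} is
$|1-\lambda\eta|^2-y=-\Delta(\lambda)/(\lambda\eta)\ne0$. By
Lemma~\ref{lem:psd} applied to each $U^\tau$,
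\[
 0<\tau(y)<|1-\tau(\lambda\eta)|^2\qquad\text{for all }\tau.
\]
If $\lambda\eta$ takes a value $\pm i$, then $0<\tau(y)<2$ for all $\tau$.
The same holds if $\lambda\eta$ takes three values in $\bmu_5^*$, because
each $\tau$ sends one of them to $e^{\pm2\pi i/5}$, and
$4\sin^2(\pi/5)<2$. In either case $y-1$ is an algebraic integer whose
conjugates all have modulus less than one, so $y=1$.

Thus, if $y\ne1$, the possible values of $\lambda\eta$ are $-1$, two cube
roots of unity, and at most two fifth roots of unity. Again
$|\cS(U)|\le7$. If $y=1$, then $\Delta(-1/\eta)=3$, and at
$\lambda=-1/\eta$ the matrices \eqref{eq:A} are conjugate to \eqref{eq:s3}
by $\diag(-\eta,1)$. Lemma~\ref{lem:known}(i) gives
$U\simeq\MC_{-\eta}(\rho_{12})$.
\end{proof}

\subsection{Arbitrary inputs}

\begin{theorem}[Essential inputs]\label{thm:essential}
Let $U$ be an essential representation of $F_n$, not necessarily finite.
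Then $|\cS(U)|\le11$. Equality holds if and only if
$U\simeq\MC_\mu(\rho_{ij})$ for some $i<j$ and $\mu\in\C^\times$. In that
case $\cS(U)=\mu^{-1}\cS_0$, and this set determines $\mu$.
\end{theorem}
\begin{proof}
By \eqref{eq:S0} and Lemma~\ref{lem:known}(i),
$\cS(\MC_\mu\rho_{ij})=\mu^{-1}\cS_0$. If $\nu\cS_0=\cS_0$, then
$\nu\in\cS_0$, and multiplying all elements gives $\nu^{11}=1$. So
$\nu=1$, and the set determines $\mu$.

Now suppose $|\cS(U)|\ge11$. By Lemma~\ref{lem:known}(i), we may replace
$U$ by any of its middle convolutions. We may thus assume that $U$ is
finite. Take $U'$ as in Lemma~\ref{lem:reduce}(ii). By
Propositions~\ref{prop:ten} and~\ref{prop:reflection}, $U'$ is a middle
convolution of $\rho_{12}$. Hence $\cS(U)=\cS(U')$ is a translate of
$\cS_0$, and $|\cS(U)|=11$.

Convolving once more, we may assume $\cS(U)=\cS_0$. Then $U$ is still
finite. Choose $i<j$ and $U'$ again by Lemma~\ref{lem:reduce}(ii). Now
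$\cS(U')=\cS_0$, so $x_i,x_j$ act on $U'$ by \eqref{eq:s3}. It remains to
show that $g_k$ fixes $U'$ pointwise for $k\ne i,j$, since irreducibility
then gives $U=U'\simeq\rho_{ij}$.

Let $\lambda\in\bmu_3^*\subset\cS_0$, and choose $z\in U'\setminus\{0\}$
with $\lambda g_ig_jz=z$. Define $u\in W$ by
\[
 u_i=(g_i-1)g_jz,\qquad u_j=(g_j-1)z,\qquad u_k=0\quad(k\ne i,j).
\]
By \eqref{eq:L}, $u$ lies in the radical of the form \eqref{eq:form} for
$U'$. That form is the restriction of the form for $U$, which is
semidefinite by Lemma~\ref{lem:psd}. An isotropic vector of a semidefinite
form lies in its radical, so $\epsilon_k(u)=0$ for all $k$. We have
\[
 u_i+u_j=(\lambda^{-1}-1)z,\qquad \lambda u_i+u_j=(1-\lambda)g_jz.
\]
By \eqref{eq:eps}, $g_k$ therefore fixes $z$ if $k<i$ or $k>j$, and fixes
$g_jz$ if $i<k<j$. The vectors $z$ obtained from the two choices of
$\lambda$ form a basis of $U'$. This completes the proof.
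\end{proof}

\begin{lemma}[Inputs with no essential factor]\label{lem:degenerate}
Suppose that $\rho$ is nontrivial and has no essential composition factor.
Then either $|\cF(\rho)|\le2$, or
$\cF(\rho)=\nu\bmu_\infty\setminus\{1\}$ for some $\nu\in\C^\times$.
\end{lemma}
\begin{proof}
Every composition factor of $\rho$ is a character $\chi$ with at most one
active generator. The composition factors of $C_\lambda(\chi)$ are of the
same kind: they are the coordinate lines in $K$, and at most one further
line, on which only the active generator of $\chi$ can be active. Since
$C_\lambda$ is exact, for $\lambda\in\cF(\rho)$ the finite representation
$\MC_\lambda(\rho)$ is a direct sum of such characters. Hence
$(A_j-1)(A_k-1)W\subseteq\bar L_\lambda$ for $j\ne k$. Applying
$\epsilon_j(A_j-1)(A_k-1)$ to $\iota_ku$ gives
\[
 (\lambda g_j-1)(g_j-1)(\lambda g_k-1)u=0\qquad(u\in W_k).
\]
Assume $|\cF(\rho)|\ge3$. The left side is a polynomial in $\lambda$ of
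degree at most two, so its constant term $(g_j-1)u$ vanishes. By
\eqref{eq:eps}, for every $\lambda\ne0,1$ we then have
\[
 \MC_\lambda(\rho)=\bigoplus_jW_j/\ker\bigl((\lambda g_j-1)|_{W_j}\bigr),
\]
where $x_j$ acts by $\lambda g_j$ on the $j$-th summand and trivially on
the others. A nontrivial Jordan block of $g_j|_{W_j}$ would survive in
this quotient for all but one $\lambda$. So each $g_j|_{W_j}$ is
diagonalizable. Thus $\lambda\in\cF(\rho)$ if and only if
$\lambda\eta\in\bmu_\infty$ for every eigenvalue $\eta$ of every
$g_j|_{W_j}$. Since $W\ne0$ and $\cF(\rho)\ne\varnothing$, this condition
defines one coset of $\bmu_\infty$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\rho$ has an essential composition factor, then $|\cS(\rho)|\le11$ by
Lemma~\ref{lem:reduce}(i) and Theorem~\ref{thm:essential}. Otherwise
Lemma~\ref{lem:degenerate} applies, unless $\rho$ is trivial, in which case
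$W=0$. The three cases are distinguished by the cardinality of
$\cF(\rho)$. For $\mu\notin\cS_0$, the input $\MC_\mu(\rho_{12})$ has
$\cF=\mu^{-1}\cS_0$, which has eleven elements.

Let $\rho$ be finite. Then $1\in\cS(\rho)$, and $\cS(\rho)$ is the
intersection of the sets $\cS(U)$ over the irreducible constituents $U$.
A constituent that is not essential is a finite character with $\dim
W\le1$, and has $\cS(U)\supseteq\bmu_\infty$ by \eqref{eq:eps}. So in case
(i) there is an essential constituent, and $|\cF(\rho)|\le10$. Equality
holds exactly when all essential constituents have the same set $\cS(U)$
of eleven elements. By Theorem~\ref{thm:essential}, this means that they
are of the form $\MC_\mu(\rho_{ij})$ with a common $\mu$. Finally,
$1\in\mu^{-1}\cS_0$ means that $\mu\in\cS_0$.
\end{proof}

\section{Finite-image parameters: a linear order bound}\label{sec:order}

\begin{theorem}[Order bound]\label{thm:order}
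Let $\rho$ be finite with an essential constituent. Let $M$ be the
exponent of $\rho(F_n)$, and put $m=\lcm(2,M)$. For every
$\lambda\in\cF(\rho)$,
\[
 \ord(\lambda^m)\in\{1,2,3,5\}.
\]
The value $3$ can occur only if $3\nmid m$, and the value $5$ only if
$5\nmid m$. Each of the four values occurs for some $\rho$ and $\lambda$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce}, $\lambda\in\cS(U)$ for a finite essential
representation $U$ of $F_2$ whose image has exponent dividing $m$. Assume
$\lambda^m\ne1$, and let $S$ be the set of conjugates of the root of unity
$\lambda$ over $\Q(\bmu_m)$. An automorphism fixing this field fixes the
character of $U$. Hence $S\subseteq\cS(U)$, as in \cite[Section 4.2]{N}.

Write $\lambda=\lambda'\lambda''$, where every prime factor of
$\ord\lambda'$ divides $m$, and $q=\ord\lambda''$ is prime to $m$. Put
$r=\ord(\lambda'^{\,m})$. Then $q$ is odd, $\gcd(r,q)=1$, and
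$\ord(\lambda^m)=rq$. The conjugates of $\lambda$ are its powers
$\lambda^t$ with $t\equiv1\pmod m$ and $\gcd(t,q)=1$. By the Chinese
remainder theorem,
\[
 S=\lambda'\,\bmu_r\,\bmu_q^*.
\]
In particular $|S|\ge2$, and each $\tau(S)$ is a rotation of
$\bmu_r\bmu_q^*$.

No element of $\tau(S)$ lies in $\bmu_m$, whereas all eigenvalues of $ab$
on $U^\tau$ do. By \eqref{eq:L}, the strict inequality in
Lemma~\ref{lem:arc}(ii) applies. With \eqref{eq:Z} and
Lemma~\ref{lem:norm}, this gives
\[
 1\le\prod_\tau\|Z_\tau(x_2-1)\|\le\prod_\tau\|Y_\tau\|^2
 <\prod_\tau(2\sin h_\tau)^2.
\]
Thus $h_\tau>\pi/6$ for some $\tau$, and $\bmu_r\bmu_q^*$ misses an open
arc of length greater than $2\pi/3$.

The longest open arc missed by $\bmu_r\bmu_q^*$ has length
$2\pi j(q)/(rq)$, where $j(q)$ is the largest difference between
consecutive integers prime to $q$. Hence $3j(q)>rq$. We have $j(1)=1$ and
$j(3)=j(5)=2$. For odd $q\ge7$, the powers of two below $q/2$, the number
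$(q-1)/2$, and the negatives of these numbers are all prime to $q$. They
show that $j(q)\le\max(2,q/4)<q/3$. Since $rq>1$, the only possibilities
are
\[
 (r,q)=(2,1),\ (1,3),\ (1,5).
\]
This proves the restrictions. Examples~\ref{ex:s3} and~\ref{ex:d4} realize
the four values.
\end{proof}

\section{Braid group representations and algebraic solutions}\label{sec:klm}

Let $\Gamma=F_n\rtimes B_n$, where the standard generator $\sigma_i$
conjugates $(x_i,x_{i+1})$ to $(x_{i+1},x_{i+1}^{-1}x_ix_{i+1})$ and
commutes with the other $x_j$. Let $PB_n$ be the pure braid group. For a
representation $\rho$ of $\Gamma$, write $T_\lambda=\KLM_\lambda(\rho)$ for
the KLM representation \cite{HN}. We use two facts from \cite{N}. First,
$T_\lambda|_{F_n}=\MC_\lambda(\rho|_{F_n})$. Second, if $\rho(\Gamma)$ is
finite, then $T_\lambda(\Gamma)$ is finite exactly when $T_\lambda(F_n)$ is
finite \cite[Corollary 3.6]{N}.

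\begin{corollary}[KLM outputs]\label{cor:klm}
Let $\rho$ be a representation of $\Gamma$ whose restriction to $F_n$ has
an essential composition factor. Let $G$ be $F_n$, $F_n\rtimes PB_n$ or
$\Gamma$. Then $T_\lambda(G)$ is finite for at most eleven
$\lambda\in\C\setminus\{0,1\}$, and for at most ten if $\rho(F_n)$ is
finite. For every $n\ge2$, the value ten is attained by an input with
$\rho(\Gamma)$ finite.
\end{corollary}
\begin{proof}
The bounds follow from the Main Theorem by restriction to $F_n$. For
sharpness, let $\mathfrak S_3$ act on $\C^2$ irreducibly. Let $\Xi$ be the
finite set of homomorphisms $\chi:F_n\to\mathfrak S_3$ sending two
generators to distinct transpositions and the others to the identity. For
$\beta\in B_n$, put $c_\beta(x)=\beta x\beta^{-1}$. The formula for
$\sigma_i$ shows that $\chi\mapsto\chi\circ c_\beta$ permutes $\Xi$. On the
space of functions $f:\Xi\to\C^2$, define
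\[
 (xf)(\chi)=\chi(x)f(\chi)\quad(x\in F_n),\qquad
 (\beta f)(\chi)=f(\chi\circ c_\beta)\quad(\beta\in B_n).
\]
Then $\beta x\beta^{-1}$ acts as $c_\beta(x)$, so this is a representation
of $\Gamma$. Its image lies in the finite group
$\mathfrak S_3\wr\operatorname{Sym}(\Xi)$. Its restriction to $F_n$ is a
direct sum of representations $\rho_{ij}$. Hence $T_\lambda(\Gamma)$ is
finite for all ten $\lambda\in\cS_0\setminus\{1\}$.
\end{proof}

\begin{corollary}[Algebraic solutions]\label{cor:algebraic}
Let $(\nabla_\lambda)$ be a family of algebraic flat connections, indexed
by a subset of $\C\setminus\{0,1\}$, of one of the following kinds.
\begin{enumerate}[label=(\roman*)]
\item $\nabla_\lambda$ is defined on the complement of $n$ points in $\C$
and has monodromy $\MC_\lambda(\rho)$, for a representation $\rho$ of
$F_n$.
\item $\nabla_\lambda$ is defined on the ordered configuration space of
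$n+1$ points in $\C$ and has monodromy $T_\lambda|_{F_n\rtimes PB_n}$, for
a representation $\rho$ of $\Gamma$.
\end{enumerate}
Suppose that $\rho|_{F_n}$ has an essential composition factor. Then at
most eleven of the $\nabla_\lambda$ have only algebraic horizontal
solutions. If $\rho(F_n)$ is finite, there are at most ten, and their
parameters satisfy Theorem~\ref{thm:order}.
\end{corollary}
\begin{proof}
A connection whose horizontal solutions are all algebraic has finite
monodromy. So the parameters in question lie in $\cF(\rho|_{F_n})$.
\end{proof}

Case (ii) covers the KZ-type systems of \cite[Section 5]{N}. As there, the
identification of the monodromy is a hypothesis.

\section{Discussion}\label{sec:discussion}

For a finite essential reflection pair, $|\cS(U)|$ is at most $7$ or
equals $11$. For other inputs our bound is $10$, and we do not claim that
it is optimal. In particular, we have not decided whether an essential
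representation can have $|\cS(U)|\in\{8,9,10\}$.

We have also not classified all pairs $(U,\lambda)$ for which both $U$ and
$\MC_\lambda(U)$ are finite. It would be interesting to know whether the
dimension of an essential $U$ in such a pair is bounded when
$\lambda\ne1$.

\appendix
\section{Examples showing that the bounds are sharp}\label{sec:examples}

We verify finiteness with the following case of \cite[Theorem 2.10]{N}.
Let $U$ be finite and essential, and let $\lambda\ne1$ be a root of unity.
Then $\MC_\lambda(U)$ is finite if the canonical form is semidefinite at
every embedding. For a reflection pair with $\eta_1=\eta_2=\eta$ and
$y=-\xi/\eta$, the matrix \eqref{eq:matrix} has size two, so this
condition reads
\begin{equation}\label{eq:test}
 \tau(y)\le|1-\tau(\lambda\eta)|^2\qquad\text{for all }\tau.
\end{equation}

\begin{example}[The extremal family]\label{ex:s3}
\textbf{Related results:} Main Theorem and Theorem~\ref{thm:order}.

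This computation is due to Negami \cite[Appendix A.3.1]{N}. For
$\rho_{12}$ we have $\eta=-1$, $y=1$ and
$\Delta(\lambda)=\lambda^2+\lambda+1$. By \eqref{eq:klein}, $\cS(\rho_{12})$
is contained in $(-\Sigma)\cup\bmu_3^*=\cS_0$. Every conjugate $z$ of an
element of $\cS_0$ has $|1+z|\ge1$, so \eqref{eq:test} holds. This proves
\eqref{eq:S0}. The parameters of orders $6$, $4$ and $10$ give the
reflection groups $G_4$, $G_8$ and $G_{16}$, which are Coxeter's finite
quotients of $B_3$ \cite{Coxeter}. Here $m=6$, and for these parameters
$\lambda^m$ has order $1$, $2$ and $5$, respectively.
\end{example}

\begin{example}[The alternative $\lambda^{3m}=1$]\label{ex:d4}
\textbf{Related result:} Theorem~\ref{thm:order}.

Let $a,b$ be real reflections generating the dihedral group of order $8$.
Then $m=4$, $\eta=-1$ and $y=2$. For $\lambda\in\bmu_6^*$ we have
$|1+\lambda|^2=3$, so $\lambda\in\cF$ by \eqref{eq:test}. The order of
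$\lambda^m$ is $3$.
\end{example}

\begin{example}[Linear growth of the order]
\textbf{Related result:} Theorem~\ref{thm:order}.

Let $U=\C$ and $g_1=g_2=\eta$, where $\eta$ has order $M\ge3$. Then
$y=|1-\eta|^2$, and $\lambda=-1/\eta$ satisfies \eqref{eq:test}. Its order
is at least $M/2$. So the number of finite-image parameters is uniformly
bounded but their orders are not, and the linear growth in
Theorem~\ref{thm:order} cannot be improved.
\end{example}

\begin{example}[Comparison of the enumerations]
\textbf{Related result:} Theorem~\ref{thm:order}.

For the $\mathfrak S_3$ input, the sieve in \cite[Appendix A.3]{N} leaves
$64$ candidate orders, the largest being $420$. Theorem~\ref{thm:order}
leaves the nine divisors of $12$ or $30$ other than $1$. For the input with
image $G(3,1,3)$ considered there, the sieve leaves $220$ orders, the
largest being $2730$. Here $m=18$, and Theorem~\ref{thm:order} leaves the
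fourteen divisors of $36$ or $90$ other than $1$.
\end{example}

\end{document}
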